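\documentclass{article}

\title{Uniformly bounded periodic continued fractions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
McMullen conjectured that every real quadratic field contains infinitely many, and even exponentially many, periodic continued fractions whose partial quotients are bounded by an absolute constant. We study this problem over $\FF_q[T]$ for even $q$. We prove that a real quadratic field in which two primes $P_1,P_2$ do not split contains at least $q^{n/2-o(n)}$ inequivalent periodic continued fractions of length at most $n$ with partial quotients of degree less than $\deg P_1+\deg P_2$. It follows that the conjecture holds with the best possible bound, degree $1$, for a positive proportion of all fields, and that the proportion of possible exceptions to the bound $m$ decays doubly exponentially in $m$. For every field we obtain a bound logarithmic in the genus. Over $\FF_2$ we solve the problem of linear partial quotients completely: they occur exactly in the fields where $T$ and $T+1$ do not split, and their number is then $2^{n/2+o(n)}$. The proofs are based on solving a Riccati equation inside the given field.
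\end{abstract}

\section{Introduction}
Wilson \cite{wilson} proved that every real quadratic field $\mathbb{Q}(\sqrt{d})$ contains infinitely many periodic continued fractions whose partial quotients are bounded in terms of $d$. McMullen \cite{mcmullen} asked whether the bound can be made independent of $d$, and whether the partial quotients $1$ and $2$ are always enough. His arithmetic chaos conjecture \cite{chaos} (see also \cite{kontorovich}) predicts in addition that the number of such continued fractions grows exponentially with the period. Mercat \cite{mercat} showed that $1$ and $2$ suffice in infinitely many fields, and that Zaremba's conjecture implies the existence of an absolute bound. A proof of Zaremba's conjecture has been announced in preprints of Shkredov \cite{shkredov} and Zhang \cite{zhang}. The question about $1$ and $2$ is open, see \cite{kkos}.

We consider the polynomial version of these questions. Let $q$ be a prime power, and put
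\begin{equation}
A=\FF_q[T], \qquad K=\FF_q(T), \qquad K_\infty=\FF_q((1/T)), \qquad |x|=q^{\deg x}.
\end{equation}
By a prime we mean a monic irreducible element of $A$. A \emph{real quadratic field} is a field $L$ with $K\subseteq L\subseteq K_\infty$ and $[L:K]=2$. Every $\alpha\in L\setminus K$ has an eventually periodic expansion $\alpha=[a_0,a_1,\ldots]$, where $a_i\in A$ and $\deg a_i\ge 1$ for $i \ge 1$. We attach to $\alpha$ the lattice $\Lambda_\alpha=A+A\alpha$ and the two numbers
\begin{equation}
m(\alpha)=\limsup_{i\to\infty}\deg a_i, \qquad \ell(\alpha)=\min\{\deg\eta : \eta\in L,\ \eta\Lambda_\alpha=\Lambda_\alpha,\ \deg \eta>0\}.
\end{equation}
We call $\ell(\alpha)$ the length of $\alpha$. The period of $\alpha$ is at most $2(q-1)\ell(\alpha)$, see Lemma \ref{periodlem}. Two elements are \emph{equivalent} if they lie in the same $\mathrm{GL}_2(A)$-orbit, that is, if their lattices are homothetic. Both $m(\alpha)$ and $\ell(\alpha)$ depend only on the class $[\alpha]$, and every class contains a purely periodic continued fraction. Define
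\begin{equation}
N_L(n,m)=\#\{[\alpha] : \alpha\in L\setminus K,\ \ell(\alpha)\le n,\ m(\alpha)\le m\}
\end{equation}
and
\begin{equation}
m_L=\inf\Big\{m\ge 1 : \liminf_{n\to\infty}N_L(n,m)^{1/n}>1\Big\}.
\end{equation}
The analogue of the arithmetic chaos conjecture says that $m_L$ is bounded independently of $L$.

The polynomial problem was studied in characteristic different from $2$ by Malagoli \cite{malagoli}, who asks for infinitely many classes and records the expectation that linear partial quotients suffice. She proved this for several kinds of infinite constant fields, among them number fields and uncountable fields. Over a finite field she deduced it from the polynomial analogue of Zaremba's conjecture, which is open. As far as we know, no single bound has been shown to work for a positive proportion of the real quadratic fields over a finite field.

From now on $q$ is a power of $2$. We show that $m_L$ is controlled by the first two primes which do not split in $L$ (they may be inert or ramified), however large the discriminant and the fundamental unit of $L$ are.

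\begin{thm}\label{mainthm}
Let $L$ be a real quadratic field, and let $P_1\neq P_2$ be primes which do not split in $L$. Put $m=\deg P_1+\deg P_2-1$. Then
\begin{equation}\label{maineq}
N_L(n,m)\ge q^{\frac{n}{2}-O\left(\frac{n}{\ln n}\right)}, \qquad n\to\infty,
\end{equation}
where the implied constant depends on $L$, $P_1$ and $P_2$. In particular, $m_L\le m$.
\end{thm}

Let $\mathcal{L}_g$ be the finite set of real quadratic fields of genus $g$, and let
\begin{equation}
\delta(q,m)=\limsup_{g\to\infty}\frac{\#\{L\in\mathcal{L}_g : m_L>m\}}{\#\mathcal{L}_g}.
\end{equation}

\begin{thm}\label{densthm}
We have
\begin{equation}\label{densone}
\delta(q,1)\le (q+3)\left(\frac{q}{2q+2}\right)^{q}.
\end{equation}
For any $m\ge 1$, if $k$ is the number of primes of degree at most $j=\lfloor (m+1)/2\rfloor$, then $k\ge q^j/j$ and
\begin{equation}\label{densm}
\delta(q,m)\le (2k+1)2^{-k}.
\end{equation}
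\end{thm}

By \eqref{densone}, the optimal value $m_L=1$ is attained on a set of fields of lower density at least $4/9$, $0.82$, $0.98$ and $0.9998$ when $q=2$, $4$, $8$ and $16$, respectively.

\begin{remark}
These results fall short of the full conjecture. For each fixed $m$, the fields in which all primes of degree at most $m$ split have a small positive density, and we do not prove that $m_L\le m$ for them. The method does not apply to odd $q$.
\end{remark}

Our argument does not go through Zaremba's conjecture. It also determines exactly when linear partial quotients suffice over $\FF_2$, and it gives a bound for every field, see \S\ref{furthapp}.

\section{Further applications}\label{furthapp}
\subsection{Linear partial quotients over \texorpdfstring{$\FF_2$}{F2}}
There are two linear polynomials over $\FF_2$. The counterpart of McMullen's question about $1$ and $2$ is therefore whether every real quadratic field contains infinitely many periodic continued fractions made of $T$ and $T+1$. The answer is negative, and the condition of Theorem \ref{mainthm} is the only obstruction.

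\begin{thm}\label{binarythm}
Let $q=2$ and let $L$ be a real quadratic field. If $T$ or $T+1$ splits in $L$, then $N_L(n,1)=0$ for all $n$. Otherwise,
\begin{equation}\label{binaryeq}
N_L(n,1)=2^{\frac{n}{2}+O_L\left(\frac{n}{\ln n}\right)}, \qquad n\to\infty.
\end{equation}
The proportion of $L\in\mathcal{L}_g$ for which \eqref{binaryeq} holds tends to $4/9$ as $g\to\infty$.
\end{thm}

For example, $T+1$ splits in the field generated by a root of $\xi^2+\xi=T^{-1}+T^{-3}$, so this field contains no such continued fraction. Theorem \ref{binarythm} also shows that the exponent $1/2$ in \eqref{maineq} cannot be improved in general.

\subsection{A bound for every field}
Together with the Weil bound, Theorem \ref{mainthm} gives the following estimate, which has no exceptions.

\begin{thm}\label{genusthm}
Every real quadratic field $L$ of genus $g$ satisfies
\begin{equation}
m_L\le 2\left\lceil 2\log_q(2g+2)\right\rceil-1.
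\end{equation}
In particular, $m_L=1$ whenever $q\ge (2g+2)^2$.
\end{thm}

\section{Methods}\label{methods}
We first fix some notation. For the basic theory of continued fractions in $K_\infty$ we refer to \cite{schmidt}. The convergents $p_i/r_i$ of an irrational $\alpha$ satisfy
\begin{equation}\label{approx}
\left|\alpha-\frac{p_i}{r_i}\right|=\frac{1}{|r_i||r_{i+1}|}=\frac{1}{|a_{i+1}||r_i|^2},
\end{equation}
and every reduced fraction $p/r$ with $|\alpha-p/r|<|r|^{-2}$ is a convergent. We write $\tau(f)$ for the number of monic divisors of $f \neq 0$, and we use the divisor bound
\begin{equation}\label{divbound}
\tau(f)\le q^{O_q(n/\ln n)}, \qquad \deg f\le n,\quad n \ge 2.
\end{equation}

Given a prime $P$, we fix a root $\vartheta$ of $P$ and put $\FF_P=\FF_q(\vartheta)$. The completion of $K$ at $P$ is $K_P=\FF_P((T-\vartheta))$. We denote by $\Tr$ the trace from $\FF_P$ to $\FF_2$.

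A real quadratic field $L$ is separable over $K$, because $\sqrt{T}\notin K_\infty$. Hence
\begin{equation}\label{asform}
L=K(\xi), \qquad \xi^2+\xi=D\in K.
\end{equation}
After subtracting the polynomial part of $\xi$ we have $|D|<1$. A pole of $D$ of even order $2j$ at $P$ can be lowered by adding a suitable $v/P^j$ to $\xi$, with $\deg v<\deg P$. We may thus assume that $|D|<1$ and that every pole $P$ of $D$ has odd order $2e_P-1$. The poles of $D$ are then the ramified primes, and any other prime $P$ splits if and only if $\Tr D(\vartheta)=0$. The genus of $L$ is \cite[Prop.~3.7.8]{stich}
\begin{equation}\label{genus}
g=\deg f_L-1, \qquad \text{where } f_L=\prod_P P^{e_P}.
\end{equation}
We write $x\mapsto \bar{x}$ for the conjugation of $L$, and $\OO_L$ for the integral closure of $A$ in $L$. The group $\OO_L^\times/\FF_q^\times$ is infinite cyclic \cite[Prop.~14.2]{rosen}, and $\deg$ embeds it in $\mathbb{Z}$.

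Let $x'$ be the derivative of $x$ with respect to $T$. On $K_\infty$ and on $K_P$ it is computed term by term, and $|x'|\le |x|/q$ on $K_\infty$. The derivation of $K$ extends uniquely to $L$, so it commutes with every $K$-embedding of $L$ in a completion of $K$. Every $x$ in $A$ (or in $K$) has the form $x_0^2+Tx_1^2$ with $x_0,x_1$ in $A$ (or in $K$), and then
\begin{equation}\label{derivsquare}
x'=x_1^2.
\end{equation}
Thus every derivative is a square, and $x'=0$ if and only if $x$ is a square.

Our continued fractions are solutions of Riccati equations
\begin{equation}\label{riccati}
(bx)'+c^2x^2=h^2, \qquad b,c,h\in A,\quad bc\neq 0.
\end{equation}
The model is a theorem of Baum and Sweet \cite{baumsweet}, which characterizes the series over $\FF_2$ all of whose partial quotients are linear. In differential form, their condition is \eqref{riccati} with $b=T^2+T$ and $c=h=1$. For general coefficients we have the following bound. It is an instance of the Liouville argument for differential equations, due to Kolchin \cite{kolchin} (see also Osgood \cite{osgood}).

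\begin{proposition}\label{liouville}
Suppose that \eqref{riccati} has no solution in $K$. Then every solution $\alpha\in K_\infty$ satisfies $\deg a_i\le \deg b-1$ for all large $i$.
\end{proposition}

\begin{proof}
Let $R(x)=(bx)'+c^2x^2+h^2$, and let $p/r=p_i/r_i$ be a convergent of $\alpha$ with $|r|\ge|c|$. The polynomial
\begin{equation*}
r^2R(p/r)=(bpr)'+c^2p^2+h^2r^2
\end{equation*}
is nonzero, so $|R(p/r)|\ge |r|^{-2}$. Put $z=\alpha-p/r$. Since $R(\alpha)=0$, we have $R(p/r)=(bz)'+c^2z^2$. By \eqref{approx}, $|c^2z^2|<|r|^{-2}$. Therefore
\begin{equation*}
|r|^{-2}\le |(bz)'|\le \frac{|b|}{q|a_{i+1}||r|^2},
\end{equation*}
which gives $|a_{i+1}|\le |b|/q$.
\end{proof}

The bound in Proposition \ref{liouville} does not involve $c$ or $h$. We can therefore let $h$ depend on the field and let $c$ grow, provided that $b$ stays small and no rational solution appears. The following theorem, proved in \S\ref{riccatisec}, produces the first solution.

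\begin{thm}\label{existthm}
Let $P_1\neq P_2$ be primes which do not split in the real quadratic field $L$, and put $b=P_1P_2$. There is $h\in A$ such that the equation
\begin{equation}\label{seed}
(bx)'+x^2=h^2
\end{equation}
has a solution in $L$ and has no solution in $K$.
\end{thm}

\begin{remark}
The hypothesis of Theorem \ref{existthm} is the classical condition for $L$ to split the quaternion algebra over $K$ ramified at $P_1$ and $P_2$. The residues used in \S\ref{riccatisec} are the local invariants of this algebra, as given by Schmid's formula \cite[Chap.~XIV, \S5]{serre}. We give a direct proof, which does not rely on this interpretation.
\end{remark}

\section{Continued fractions in a fixed field}\label{fixedsec}
Let $\alpha_0\in L$ be a solution of \eqref{seed}. We prove Theorem \ref{mainthm} by considering the elements
\begin{equation}\label{family}
\alpha_{c,u}=\frac{\alpha_0+u}{c^2}, \qquad c,u\in A.
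\end{equation}
Their length is small when a small power of a unit acts as a scalar modulo $c^2$. This use of units modulo a conductor appears in McMullen's work \cite{mcmullen, chaos}. The difficulty is to find $u$ for which the partial quotients of $\alpha_{c,u}$ are small. In our setting this is guaranteed by a congruence which is additive in $u$. Additivity of this kind was exploited for rational functions over $\FF_2$ by Mesirov and Sweet \cite{mesirov}.

\subsection{Two auxiliary lemmas}
The first lemma is standard. We include a proof because we need the bound on $k$.

\begin{lem}\label{periodlem}
Let $\alpha\in L\setminus K$. There are $1\le k\le \ell(\alpha)$ and $\mu\in\FF_q^\times$ such that $a_{i+k}=\mu^{(-1)^i}a_i$ for all large $i$. In particular, the period of $\alpha$ is at most $2(q-1)\ell(\alpha)$, and it is at most $\ell(\alpha)$ if $q=2$.
\end{lem}

\begin{proof}
Choose $\eta$ with $\eta\Lambda_\alpha=\Lambda_\alpha$ and $\deg\eta=\ell(\alpha)$. Then $\eta\bar\eta\in\FF_q^\times$. Let $\Theta$ be the set of primitive vectors $\theta\in\Lambda_\alpha$ with $|\theta\bar\theta|<|\alpha+\bar\alpha|$. We have $\eta\Theta=\Theta$.

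If $\theta=r\alpha+p$ is nonzero and small enough, then $r\neq 0$ and $|\bar\theta|=|r||\alpha+\bar\alpha|$. So the small elements of $\Theta$ are exactly the nonzero scalar multiples of the elements $\theta_i=r_i\alpha+p_i$ with $i$ large. The numbers $|\theta_i|$ are strictly decreasing powers of $q$. It follows that for some $1\le k\le\deg\eta$ and all large $i$,
\begin{equation}
\eta^{-1}\theta_i=\mu_i\theta_{i+k}, \qquad \mu_i\in\FF_q^\times.
\end{equation}
We multiply the recurrence $\theta_{i+1}=a_{i+1}\theta_i+\theta_{i-1}$ by $\eta^{-1}$ and compare it with the recurrence for $\theta_{i+k+1}$. This gives $\mu_{i+1}=\mu_{i-1}$ and $a_{i+k+1}=a_{i+1}\mu_i/\mu_{i+1}$.
\end{proof}

\begin{lem}\label{conglem}
Let $b,h\in A$, and let $c$ be a monic polynomial coprime to $b$. The congruence
\begin{equation}\label{cong}
(bu)'+u^2\equiv h^2 \bmod c^2
\end{equation}
has exactly $|c|$ solutions $u \bmod c^2$.
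\end{lem}

\begin{proof}
The map $\Phi(u)=(bu)'+u^2$ is additive, and by \eqref{derivsquare} its values are squares. Since $\Phi(c^2v)=c^2((bv)'+c^2v^2)$, it induces a homomorphism from $A/c^2A$ to the additive group of squares in $A/c^2A$. These groups have orders $|c|^2$ and $|c|$, so it suffices to prove surjectivity.

By the Chinese remainder theorem we may assume that $c=P^e$. For $0\le i<e$ and $v\in A$ we have
\begin{equation}
\Phi(P^{2i+1}v)=P^{2i}\left((bPv)'+P^{2i+2}v^2\right)=(P^is)^2, \qquad \text{where } s^2\equiv bP'v \bmod P.
\end{equation}
As $bP'$ is coprime to $P$, the polynomial $s$ takes every value modulo $P$ when $v$ varies. Hence, if the congruence $\Phi(u)\equiv h^2$ has been solved modulo $P^{2i}$, we can solve it modulo $P^{2i+2}$ by adding a suitable $P^{2i+1}v$ to $u$. The lemma follows by induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
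Let $b=P_1P_2$. By Theorem \ref{existthm} we may fix $h\in A$ for which \eqref{seed} has no solution in $K$, together with a solution $\alpha_0\in L\setminus K$. Put $\Lambda=\Lambda_{\alpha_0}$.

First we choose $c$. Some power of a fundamental unit of $\OO_L$ preserves $\Lambda$. Since every element of $\FF_q^\times$ is a square, we may fix $\varepsilon$ with
\begin{equation}
\varepsilon\Lambda=\Lambda, \qquad \varepsilon\bar\varepsilon=1, \qquad \rho:=\deg\varepsilon>0.
\end{equation}
Let $n$ be large, and let $j$ be the largest odd integer with $j\rho\le n$. The element
\begin{equation}\label{sdef}
s=\sum_{|i|\le (j-1)/2}\varepsilon^i=\varepsilon^{-(j-1)/2}\cdot\frac{\varepsilon^j+1}{\varepsilon+1}
\end{equation}
is integral and fixed by conjugation, so $s\in A$. Its degree is $(j-1)\rho/2$, and
\begin{equation}
\varepsilon^j+\varepsilon^{-j}=(\varepsilon+\varepsilon^{-1})s^2.
\end{equation}
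Write $\varepsilon^j=x+y\varepsilon$ with $x,y\in A$. Adding the conjugate equation, we find $y=s^2$. Since $\varepsilon^j+\varepsilon^{-j}\in A$, we obtain
\begin{equation}\label{scalar}
\varepsilon^{\pm j}\in A+s^2\varepsilon.
\end{equation}

Let $v$ be a valuation of $L$ above $P_1$ or $P_2$, and let $d$ be the order of $\varepsilon$ in its residue field. If $d\nmid j$ then $v(\varepsilon^j+1)=0$. If $d\mid j$ then $v(\varepsilon^j+1)=v(\varepsilon^d+1)$, because $j/d$ is odd. By \eqref{sdef}, $v(s)$ is bounded independently of $j$. Hence the largest monic divisor $c$ of $s$ which is coprime to $b$ satisfies
\begin{equation}\label{degc}
\deg c=\frac{n}{2}+O(1).
\end{equation}
Let $U\subseteq A$ be a set of representatives for the solutions of \eqref{cong}. By Lemma \ref{conglem}, $\#U=|c|$.

Next we bound the partial quotients and the length of $\alpha_{c,u}$ for $u\in U$. The polynomial $(bu)'+u^2+h^2$ is a square divisible by $c^2$, so it equals $c^2h_u^2$ for some $h_u\in A$. Replacing $x$ by $c^2x+u$ turns \eqref{seed} into
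\begin{equation}
(bx)'+c^2x^2=h_u^2.
\end{equation}
This equation is satisfied by $\alpha_{c,u}$, and it has no solution in $K$. By Proposition \ref{liouville},
\begin{equation}\label{heightok}
m(\alpha_{c,u})\le \deg b-1=m.
\end{equation}
The lattice
\begin{equation}
M_u=c^2\Lambda_{\alpha_{c,u}}=Ac^2+A(\alpha_0+u)
\end{equation}
satisfies $c^2\Lambda\subseteq M_u\subseteq\Lambda$. Thus $s^2\varepsilon M_u\subseteq c^2\Lambda\subseteq M_u$, and \eqref{scalar} shows that $\varepsilon^jM_u=M_u$. So
\begin{equation}\label{lengthok}
\ell(\alpha_{c,u})\le j\rho\le n.
\end{equation}

It remains to bound the number of $w\in U$ for which $\alpha_{c,w}$ is equivalent to a given $\alpha_{c,u}$. The lattices $M_w$, $w\in U$, are distinct, and they all have index $|c|^2$ in $\Lambda$. Suppose that $M_w=\lambda M_u$ with $\lambda\in L^\times$. Both lattices are obtained from $\Lambda$ by matrices of determinant $c^2$, so $\lambda\bar\lambda\in\FF_q^\times$. Moreover,
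\begin{equation}
c^2\lambda\Lambda\subseteq\lambda M_u\subseteq\Lambda,
\end{equation}
so $c^2\lambda\in\OO_L$. The norm of $c^2\lambda$ is a constant times $c^4$, and therefore the ideal $c^2\lambda\OO_L$ divides $c^4\OO_L$. The number of such ideals is at most
\begin{equation}
\prod_{P^e\| c}(4e+1)^2\le\tau(c)^6.
\end{equation}
The ideal determines $\lambda$ up to $\OO_L^\times$. The subgroup $\FF_q^\times\varepsilon^{j\mathbb{Z}}$ fixes $M_u$ and has index at most $j\rho\le n$ in $\OO_L^\times$. Hence there are at most $n\tau(c)^6$ possibilities for $w$. By \eqref{heightok} and \eqref{lengthok},
\begin{equation}
N_L(n,m)\ge\frac{|c|}{n\,\tau(c)^6},
\end{equation}
and \eqref{maineq} follows from \eqref{degc} and \eqref{divbound}.

\section{Counting fields}\label{denssec}
Theorem \ref{densthm} follows from Theorem \ref{mainthm} once we know how often a given set of primes splits. Computations of this kind are well known, and we carry out the one needed for real fields.

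\subsection{Splitting probabilities}
\begin{lem}\label{splitlem}
Let $\Sigma$ be a finite set of primes. The proportion of $L\in\mathcal{L}_g$ in which every $P\in\Sigma$ splits is
\begin{equation}
\prod_{P\in\Sigma}\sigma_P+O_{q,\Sigma}(q^{-g}), \qquad \text{where } \sigma_P=\frac{|P|}{2|P|+2}.
\end{equation}
\end{lem}

\begin{proof}
Let $K^\circ=\{x\in K: |x|<1\}$ and $\wp(z)=z^2+z$. The map $\wp$ is injective on $K^\circ$, and $\wp(K)\cap K^\circ=\wp(K^\circ)$. By \eqref{asform} and Hensel's lemma, real quadratic fields correspond bijectively to the nonzero classes of $K^\circ/\wp(K^\circ)$.

For monic $f$, let $G_f$ be the image in this quotient of the group $K^\circ\cap f^{-2}A$, which has order $|f|^2$. The kernel of the map onto $G_f$ is $\wp(K^\circ\cap f^{-1}A)$, so $\#G_f=|f|$. The class of $L$ lies in $G_f$ if and only if $f_L\mid f$.

Let $\Pi$ be the product of the primes in $\Sigma$. If they all split in $L$, then $f_L$ is coprime to $\Pi$. For $f$ coprime to $\Pi$, the traces $\Tr D(\vartheta)$ at the primes of $\Sigma$ define a homomorphism $G_f\to\FF_2^{\Sigma}$. It is surjective when $\deg f\ge\deg\Pi$, since $f^2D$ then runs over all residues modulo $\Pi$. So its kernel has order $2^{-\#\Sigma}|f|$ for all but finitely many $f$. By M\"obius inversion, the number of fields with $f_L=f$ in which every $P\in\Sigma$ splits is
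\begin{equation}\label{fixedf}
2^{-\#\Sigma}\phi(f)+O_{q,\Sigma}(1),
\end{equation}
where $\phi$ is Euler's function. We have
\begin{equation}
\sum_{(f,\Pi)=1}\phi(f)x^{\deg f}=\frac{1-qx}{1-q^2x}\prod_{P\in\Sigma}\frac{1-|P|x^{\deg P}}{1-x^{\deg P}}.
\end{equation}
The only pole of this function in $|x|<1$ is a simple pole at $q^{-2}$. Summing \eqref{fixedf} over $\deg f=g+1$ and using \eqref{genus}, we find that the number of $L\in\mathcal{L}_g$ in which every $P\in\Sigma$ splits is
\begin{equation}
\left(1-\frac1q\right)q^{2g+2}\prod_{P\in\Sigma}\sigma_P+O_{q,\Sigma}(q^g).
\end{equation}
Dividing by the same expression for $\Sigma=\emptyset$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{densthm}}
Let $\Sigma$ be the set of the $k$ primes of degree at most $j=\lfloor (m+1)/2\rfloor$. Every element of $\FF_{q^j}$ is a root of one of them, so $k\ge q^j/j$. If two primes of $\Sigma$ do not split in $L$, then $m_L\le 2j-1\le m$ by Theorem \ref{mainthm}. By Lemma \ref{splitlem}, the proportion of fields in which at most one prime of $\Sigma$ fails to split tends to
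\begin{equation}\label{atmostone}
\left(1+\sum_{P\in\Sigma}\frac{1-\sigma_P}{\sigma_P}\right)\prod_{P\in\Sigma}\sigma_P=\left(1+\sum_{P\in\Sigma}\frac{|P|+2}{|P|}\right)\prod_{P\in\Sigma}\sigma_P.
\end{equation}
Since $\sigma_P<1/2$ and $(|P|+2)/|P|\le 2$, we obtain \eqref{densm}. For $m=1$ the set $\Sigma$ consists of the $q$ linear primes, and \eqref{atmostone} equals the right-hand side of \eqref{densone}.

\section{Linear partial quotients over \texorpdfstring{$\FF_2$}{F2}}\label{binarysec}
In this section $q=2$ and $b=T^2+T$. We begin with the periodic case of one direction of the theorem of Baum and Sweet \cite{baumsweet}.

\subsection{The Baum--Sweet equation}
\begin{lem}\label{bslem}
If $\alpha$ is purely periodic with partial quotients in $\{T,T+1\}$, then
\begin{equation}\label{bseq}
(b\alpha)'+\alpha^2=1.
\end{equation}
\end{lem}

\begin{proof}
Let $E(x)=(bx)'+x^2+1$. For $a\in\{T,T+1\}$ we have $(ba)'=a^2$, so $E(x+a)=E(x)$. Also $E(1/x)=E(x)/x^2$. The complete quotients $\alpha_i=[a_i,a_{i+1},\ldots]$ therefore satisfy $E(\alpha_i)=E(\alpha_{i+1})/\alpha_{i+1}^2$. If $k$ is a period, then $E(\alpha)=E(\alpha)/(\alpha_1\cdots\alpha_k)^2$. As $|\alpha_i|>1$, this forces $E(\alpha)=0$.
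\end{proof}

\subsection{Proof of Theorem \ref{binarythm}}
By Lemma \ref{periodlem}, every class counted by $N_L(n,1)$ contains an element
\begin{equation}\label{word}
\alpha=[\overline{a_0,\ldots,a_{k-1}}], \qquad k\le n,\quad a_i\in\{T,T+1\}.
\end{equation}
By \eqref{bseq}, $y=\alpha/b$ satisfies $y'+y^2=1/b^2$. Suppose that $P\in\{T,T+1\}$ splits in $L$. Then $L$ embeds in $K_P=\FF_2((P))$, and we may write $y=\sum_i y_iP^i$. Comparing the coefficients of $P^{-2}$ gives $y_{-1}+y_{-1}^2=1$, which is impossible in $\FF_2$. This proves the first assertion.

The last assertion follows from Lemma \ref{splitlem}, since $(1-\sigma_T)(1-\sigma_{T+1})=4/9$. The lower bound in \eqref{binaryeq} is Theorem \ref{mainthm}.

For the upper bound we fix $k\le n$ and count the words \eqref{word} with $\alpha\in L$. Put
\begin{equation}
\begin{pmatrix} a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix} a_{k-1}&1\\1&0\end{pmatrix}=\begin{pmatrix} p&\tilde p\\ r&\tilde r\end{pmatrix}, \qquad t=p+\tilde r.
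\end{equation}
Then $\deg p=\deg t=k$ and $\deg r=k-1$, and the word is determined by $p/r$. The matrix has determinant $1$, so
\begin{equation}\label{pcong}
p^2+tp+1\equiv 0 \bmod r.
\end{equation}
Its eigenvalues are mutually inverse units of $\OO_L$, of degrees $\pm k$. A unit is determined by its degree, so $t$ depends only on $L$ and $k$.

We differentiate the equation $r\alpha^2+t\alpha+\tilde p=0$, multiply by $b$, and substitute $b\alpha'=\alpha^2+\alpha+1$, which is \eqref{bseq}. The result is
\begin{equation}
(br'+t)\alpha^2+(bt'+t)\alpha+(b\tilde p'+t)=0.
\end{equation}
Since $\alpha\notin K$, the two quadratic equations are proportional. Thus $(br'+t)t=(bt'+t)r$, that is,
\begin{equation}\label{rrel}
(btr)'=t^2.
\end{equation}

Let $d$ be the divisor of $t$ of largest degree with $d^2\mid r$. There are at most $\tau(t)$ choices for $d$. If $r_1$ and $r_2$ are two solutions of \eqref{rrel} of degree $k-1$, both divisible by $d^2$, then $bt(r_1+r_2)/d^2$ is a square. Hence $r_1+r_2=d^2d_0w^2$, where $d_0$ is the product of the primes dividing $bt$ to an odd power, and $w\in A$ satisfies $\deg w\le k/2-1-\deg d$. So for given $d$ there are at most $2^{k/2}/|d|$ choices for $r$.

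Now fix $r$. The difference $z$ of two solutions of \eqref{pcong} satisfies $z(z+t)\equiv 0\bmod r$. If $P^e\| r$ and $P^v\| t$, this congruence has at most $2|P|^{\min\{v,\lfloor e/2\rfloor\}}$ solutions modulo $P^e$. So there are at most $\tau(r)|d|$ choices for $p \bmod r$, and each has two lifts of degree $k$. Altogether, the number of words of length $k$ is at most
\begin{equation}
2^{k/2+1}\cdot\tau(t)\cdot\max_{\deg r=k-1}\tau(r).
\end{equation}
Summing over $k\le n$ and applying \eqref{divbound} gives the upper bound in \eqref{binaryeq}.

\section{Small primes which do not split}\label{genussec}
We now prove Theorem \ref{genusthm}. Let $k=\lceil 2\log_q(2g+2)\rceil$, so that $q^{k/2}\ge 2g+2$. Let $X$ be the smooth projective curve with function field $L$. Its constant field is $\FF_q$, because $L\subseteq K_\infty$.

Suppose that at most one prime of degree at most $k$ fails to split in $L$. The infinite place splits. So all but at most $k$ points of $\mathbb{P}^1(\FF_{q^k})$ have two preimages in $X(\FF_{q^k})$. By the Weil bound \cite[Chap.~5]{rosen},
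\begin{equation}
2(q^k+1-k)\le \#X(\FF_{q^k})\le q^k+1+2gq^{k/2}.
\end{equation}
Since $2k-1<2\cdot 2^{k/2}$ for all $k\ge1$, we get
\begin{equation}
q^k\le 2gq^{k/2}+2k-1<(2g+2)q^{k/2},
\end{equation}
contradicting the choice of $k$. Hence two primes of degree at most $k$ do not split, and Theorem \ref{mainthm} gives $m_L\le 2k-1$.

\section{Riccati equations}\label{riccatisec}
It remains to prove Theorem \ref{existthm}. The substitution $x=by$ turns \eqref{seed} into
\begin{equation}\label{normalized}
y'+y^2=w^2,
\end{equation}
with $w=h/b$. We first solve \eqref{normalized} in $L$ for a rational function $w$ which may have many poles, and then remove the unwanted poles.

\subsection{Residues}
For $w\in K_P$, let $\res_P w\in\FF_P$ be the coefficient of $(T-\vartheta)^{-1}$ in $w$, and put
\begin{equation}
\iota_P(w)=\Tr\res_P w\in\FF_2.
\end{equation}
If $w\in K$ and $|w|\le q^{-2}$, then the residues of $w$ at the points of $\overline{\FF}_q$ add up to zero. Grouping conjugate points and taking the trace to $\FF_2$, we obtain
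\begin{equation}\label{reciprocity}
\sum_P\iota_P(w)=0.
\end{equation}

\begin{lem}\label{locallem}
If $y,w\in K_P$ satisfy \eqref{normalized}, then
\begin{equation}\label{resrel}
(\res_Pw)^2=(\res_Py)^2+\res_Py.
\end{equation}
In particular, $\iota_P(w)=0$.
\end{lem}

\begin{proof}
Comparing the coefficients of $(T-\vartheta)^{-2}$ in \eqref{normalized} gives \eqref{resrel}. The second assertion follows because $\Tr(z^2)=\Tr(z)$ for $z\in\FF_P$.
\end{proof}

By \eqref{derivsquare}, we may define an additive map $\Psi:K\to K$ by
\begin{equation}
\Psi(y)=y+\sqrt{y'}, \qquad\text{so that}\qquad \Psi(y)^2=y'+y^2.
\end{equation}
Lemma \ref{locallem} shows that $\iota_P(\Psi(y))=0$ for every $y\in K$ and every prime $P$.

\begin{lem}\label{polelem}
Let $b$ be a squarefree polynomial, and let $w\in K$ satisfy $\iota_P(w)=0$ for all $P\nmid b$. Then there is $y\in K$ with $w+\Psi(y)\in b^{-1}A$.
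\end{lem}

\begin{proof}
If $y\in P^{-e}A$, then $\Psi(y)$ is regular at every prime other than $P$. Adding $\Psi(y)$ to $w$ does not change $\iota_P(w)$. We may therefore treat the poles of $w$ one at a time.

Suppose that $w$ has a pole of order $e\ge2$ at $P$. Choose $y\in P^{-e}A$ such that $w+y$ is regular at $P$. Then $w+\Psi(y)=(w+y)+\sqrt{y'}$ has a pole of order at most $(e+1)/2<e$ at $P$. Repeating this step, we may assume that all poles of $w$ at primes are simple.

Let $P\nmid b$ be such a pole. As $(\res_Pw)^2$ has trace zero, it equals $z^2+z$ for some $z\in\FF_P$. Choose $y\in P^{-1}A$ with $\res_Py=z$. Then $\Psi(y)$ has at most a simple pole at $P$, and by \eqref{resrel} its residue is $\res_Pw$. So $w+\Psi(y)$ is regular at $P$.
\end{proof}

\subsection{Prescribing the residues}
\begin{lem}\label{betalem}
Let $L=K(\xi)$ and $D$ be as in \S\ref{methods}, and let $P_1\neq P_2$ be primes which do not split in $L$. There is a nonzero $\beta\in A$ such that
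\begin{equation}\label{betaprop}
\iota_P\left(D\frac{\beta'}{\beta}\right)=\begin{cases}1 & P\in\{P_1,P_2\},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For each prime $P$, the map $\chi_P(x)=\iota_P(Dx'/x)$ is a homomorphism $K_P^\times\to\FF_2$ which vanishes near $1$. Let $v_P$ be the valuation of $K_P$. If $D$ is regular at $P$, then
\begin{equation}\label{unram}
\chi_P(x)=v_P(x)\cdot\Tr D(\vartheta).
\end{equation}
In particular, $\chi_P(P)=1$ when $P$ is inert. If $D$ has a pole at $P$, of odd order $e$ and with leading coefficient $\kappa\neq0$, then
\begin{equation}
\chi_P\left(1+z(T-\vartheta)^e\right)=\Tr(\kappa z), \qquad z\in\FF_P,
\end{equation}
and this equals $1$ for a suitable $z$. So for $P\in\{P_1,P_2\}$ there is $x_P\in K_P^\times$ with $v_P(x_P)\in\{0,1\}$ and $\chi_P(x_P)=1$.

Let $S$ consist of $P_1$, $P_2$ and the poles of $D$. Put $x_P=1$ for $P\in S\setminus\{P_1,P_2\}$, and let $\beta_0=\prod_{P\in S}P^{v_P(x_P)}$. Then $x_P/\beta_0$ is a unit of $K_P$ for every $P\in S$. By Dirichlet's theorem for $\FF_q[T]$ \cite[Thm.~4.8]{rosen}, every invertible residue class contains infinitely many primes. Hence there is a prime $Q\notin S$ which is as close as we wish to $x_P/\beta_0$ for all $P\in S$.

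The polynomial $\beta=\beta_0Q$ then satisfies \eqref{betaprop} for $P\in S$. By \eqref{unram}, it also satisfies \eqref{betaprop} for $P\notin S\cup\{Q\}$. Finally, $|D\beta'/\beta|\le q^{-2}$ because $|D|<1$. So \eqref{reciprocity} gives $\chi_Q(\beta)=1+1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{existthm}}
Let $\beta$ be as in Lemma \ref{betalem}, and put $\gamma=\beta'/\beta$ and $w=D\gamma$. Since $\beta''=0$, we have $\gamma'=\gamma^2$. The element $y_1=\xi^2\gamma$ of $L$ therefore satisfies
\begin{equation}
y_1'+y_1^2=(\xi^2+\xi^4)\gamma^2=w^2.
\end{equation}
By \eqref{betaprop} and Lemma \ref{polelem}, there are $y_2\in K$ and $h\in A$ with $w+\Psi(y_2)=h/b$. Then $y=y_1+y_2$ satisfies
\begin{equation}
y'+y^2=w^2+\Psi(y_2)^2=\left(\frac{h}{b}\right)^2,
\end{equation}
and so $by\in L$ is a solution of \eqref{seed}.

On the other hand, $\iota_{P_1}(h/b)=\iota_{P_1}(w)=1$. By Lemma \ref{locallem}, equation \eqref{seed} has no solution in $K_{P_1}$, and in particular none in $K$. This proves Theorem \ref{existthm}.

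\begin{thebibliography}{KKOS26}

\bibitem[BS77]{baumsweet}
L.~E. Baum and M.~M. Sweet.
\newblock Badly approximable power series in characteristic $2$.
\newblock {\em Ann. of Math. (2)}, 105(3):573--580, 1977.

\bibitem[KKOS26]{kkos}
S.~Kadyrov, A.~Kazin, A.~Orynbassar, and N.~Shynarbek.
\newblock Bounded continued fractions and quadratic orders in $\mathbb{Q}(\sqrt{127})$.
\newblock Preprint, arXiv:2610.16530, 2026.

\bibitem[Kol59]{kolchin}
E.~R. Kolchin.
\newblock Rational approximation to solutions of algebraic differential equations.
\newblock {\em Proc. Amer. Math. Soc.}, 10:238--244, 1959.

\bibitem[Kon22]{kontorovich}
A.~Kontorovich.
\newblock On trace sets of restricted continued fraction semigroups.
\newblock In {\em Analysis at Large}. Springer, 2022.

\bibitem[Mal17]{malagoli}
F.~Malagoli.
\newblock {\em Continued fractions in function fields: polynomial analogues of McMullen's and Zaremba's conjectures}.
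\newblock PhD thesis, Universit\`a di Pisa, arXiv:1704.02640, 2017.

\bibitem[McM09]{mcmullen}
C.~T. McMullen.
\newblock Uniformly Diophantine numbers in a fixed real quadratic field.
\newblock {\em Compos. Math.}, 145:827--844, 2009.

\bibitem[McM12]{chaos}
C.~T. McMullen.
\newblock Dynamics of units and packing constants of ideals.
\newblock Lecture slides, MSRI, 2012.

\bibitem[Mer13]{mercat}
P.~Mercat.
\newblock Construction de fractions continues p\'eriodiques uniform\'ement born\'ees.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 25:111--146, 2013.

\bibitem[MS87]{mesirov}
J.~P. Mesirov and M.~M. Sweet.
\newblock Continued fraction expansions of rational expressions with irreducible denominators in characteristic $2$.
\newblock {\em J. Number Theory}, 27:144--148, 1987.

\bibitem[Osg73]{osgood}
C.~F. Osgood.
\newblock An effective lower bound on the ``Diophantine approximation'' of algebraic functions by rational functions.
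\newblock {\em Mathematika}, 20:4--15, 1973.

\bibitem[Ros02]{rosen}
M.~Rosen.
\newblock {\em Number theory in function fields}, volume 210 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2002.

\bibitem[Sch00]{schmidt}
W.~M. Schmidt.
\newblock On continued fractions and Diophantine approximation in power series fields.
\newblock {\em Acta Arith.}, 95:139--166, 2000.

\bibitem[Ser79]{serre}
J.-P. Serre.
\newblock {\em Local fields}, volume~67 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1979.

\bibitem[Shk26]{shkredov}
I.~D. Shkredov.
\newblock On some results of Korobov and Larcher and Zaremba's conjecture.
\newblock Preprint, arXiv:2603.14116, 2026.

\bibitem[Sti09]{stich}
H.~Stichtenoth.
\newblock {\em Algebraic function fields and codes}, volume 254 of {\em Graduate Texts in Mathematics}.
\newblock Springer, second edition, 2009.

\bibitem[Wil80]{wilson}
S.~M.~J. Wilson.
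\newblock Limit points in the Lagrange spectrum of a quadratic field.
\newblock {\em Bull. Soc. Math. France}, 108:137--141, 1980.

\bibitem[Zha26]{zhang}
X.~Zhang.
\newblock Expansion in $\mathrm{SL}_2(\mathbb{Z}/q\mathbb{Z})$ and Zaremba's conjecture.
\newblock Preprint, arXiv:2605.02518, 2026.

\end{thebibliography}

\end{document}
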